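\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[The Intersection of the Solvable Filtration]
{Fibered Knots in the Intersection of the Solvable Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
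It is an open problem whether a knot that lies in every term of the
Cochran--Orr--Teichner filtration is topologically slice. We give a positive
answer for fibered knots which have genus two or a generic Alexander
polynomial, provided that the Cheeger--Gromov invariant of the universal
cover of the zero surgery does not vanish. For a hyperbolic zero surgery this
is a condition on the $\eta$-invariant. We also determine which satellites
of Cochran--Teichner type lie in every term. The general problem remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The classical obstructions to slicing a knot, such as the signatures, the
Fox--Milnor condition and the Casson--Gordon invariants, are extracted from
solvable covers of its zero surgery. Cochran, Orr and Teichner \cite{COT1}
organized them in 2003 into a filtration
\[
\F_0\supset\F_{0.5}\supset\F_1\supset\cdots
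\]
of the topological concordance group, in which $\F_n$ reflects the $n$-th
term of the derived series. Cochran and Teichner \cite{CT} proved that the
filtration never becomes stationary, using satellites of a fibered knot of
genus two. Cochran, Harvey and Leidy \cite{CHL} showed that each
$\F_n/\F_{n.5}$ has infinite rank.

These results treat one level at a time. They leave untouched the problem
with which this paper is concerned:
{\sf Is every knot in $\F_\infty:=\bigcap_n\F_n$ topologically slice?}
The difficulty is that such a knot comes with a different $4$-manifold for
each $n$, and these manifolds need not be related to each other.

We do not solve the problem in general. We show that for a fibered knot $K$
these $4$-manifolds have a geometric limit, and we deduce a positive answer
for large classes of such knots. Let $M_K$ be the zero surgery on $K$. It is
the mapping torus of a diffeomorphism $h$ of a closed surface $F$, the
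{\it closed monodromy}.

In Section \ref{limit} we construct the limit. It is a compression body $C$
over which $h$ extends. The closest earlier result is the theorem of Casson
and Gordon \cite{CaG} that the closed monodromy of a fibered homotopy ribbon
knot extends over a handlebody. The idea of using planar covers of the fiber
comes from their work. In our situation there is no slice disk and no
surjectivity on fundamental groups, and $C$ might be the product $F\times I$.

Section \ref{rho} supplies an invariant which can rule this out. Let $\rho(Y)$
be the Cheeger--Gromov invariant of the universal cover of a closed oriented
$3$-manifold $Y$. We show that the signature obstructions of \cite{COT1}
converge to $\rho$ of the mapping torus of the inner boundary of $C$. Hence
this number vanishes (Theorem \ref{structure}). If $Y$ is hyperbolic, then
$-\rho(Y)$ is the $\eta$-invariant of the hyperbolic metric.

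In Section \ref{generic} we obtain the main result. The Alexander polynomial
of a knot in $\F_\infty$ has the form $f(t)f(t^{-1})$. We call it
{\it generic} if $f$ is irreducible and satisfies a mild further condition
(Definition \ref{defgen}). For fibered knots of genus two this is automatic.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $K$ be a fibered knot which has
genus two or a generic Alexander polynomial, and suppose $\rho(M_K)\neq0$.
Then $K\in\F_\infty$ if and only if $K$ is topologically slice.}
\medskip

The hypothesis on $\rho$ holds for all but finitely many members of every
hyperbolic family of Stallings twists (Corollary \ref{twist}).

In Section \ref{satellites} we turn to satellites of the kind used in
\cite{CT}. Here no hypothesis on $\rho(M_K)$ is needed. Such a satellite lies
in $\F_\infty$ exactly when its axes are killed by a handlebody over which $h$
extends (Theorem \ref{sat}). We end with an example and with the cases that
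our method leaves open.

The one analytic argument of the paper has been placed in an appendix to
Section \ref{rho}. The rest can be read without it.

\section{The Limit Compression Body}\label{limit}

In this section we pass from a sequence of $4$-manifolds to a compression body.

\subsection{The Setting}

Throughout the paper:
\begin{itemize}
\item $K\subset S^3$ is a fibered knot of genus $g\geq1$ and $M:=M_K$;
\item $F$ is the closed fiber and $h:F\to F$ the closed monodromy;
\item $G:=\pi_1M$, so that $\pi_1F=[G,G]$.
\end{itemize}

The rational derived series of a group $\pi$ is given by $\pi_r^{(0)}=\pi$ and
\[
\pi_r^{(k+1)}=\ker\big(\pi_r^{(k)}\to H_1(\pi_r^{(k)};\Q)\big).
\]
It contains the derived series and is respected by homomorphisms. For a
connected space $W$ with fundamental group $\pi$ we put
$\Gamma_k(W):=\pi/\pi_r^{(k)}$. This group is poly-(torsion-free abelian),
or PTFA. In particular it is torsion-free and amenable.

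\begin{fact}[{\cite[\S2]{COT1}}]\label{ore}
If $\Gamma$ is PTFA, then $\Q\Gamma$ is an Ore domain. Let $\K$ be its skew
field of fractions. If $X$ is a finite connected complex with $b_1(X)=1$ and
$\pi_1X\to\Gamma$ is nontrivial, then $H_0(X;\K)=H_1(X;\K)=0$.
\end{fact}

\begin{definition}
Let $n\geq1$. A {\it weak $n$-solution} is a compact connected oriented
$4$-manifold $W$ with boundary $M$ such that
\begin{enumerate}
\item $H_1(M;\Z)\to H_1(W;\Z)$ is an isomorphism;
\item there are $b:=b_2(W)$ classes $e_1,\dots,e_b\in H_2(W;\Q\Gamma_n(W))$
whose equivariant intersection matrix is invertible over $\Q\Gamma_n(W)$.
\end{enumerate}
For $k\geq1$ we write $N_k(W):=\ker(G\to\Gamma_k(W))\subset\pi_1F$.
\end{definition}

A weak $n$-solution is a weak $k$-solution for $1\le k\le n$. By definition,
$K\in\F_n$ if $M$ bounds an {\it $n$-solution} in the sense of \cite{COT1}.
Every $n$-solution is a weak $n$-solution: take for the $e_i$ an
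$n$-Lagrangian together with its $n$-duals.

\subsection{Intersection Numbers in Covers of the Fiber}

The next lemma is a geometric form of the isotropy of higher order Blanchfield
pairings \cite[Theorem 4.4]{COT1}.

\begin{lemma}\label{iso}
Let $W$ be a weak $k$-solution and let $\tilde F\to F$ be the cover belonging
to $N_k(W)$. If two loops $x,y$ in $F$ represent elements of $N_{k+1}(W)$,
then any lifts $\tilde x,\tilde y$ to $\tilde F$ have intersection number zero.
\end{lemma}

\pf Put $\Gamma=\Gamma_k(W)$ and let $\tilde W$ be the $\Gamma$-cover. One of
its boundary components is $\tilde F\times\R$, and we place $\tilde x$ and
$\tilde y$ in $\tilde F\times\{0\}$. By assumption both curves vanish in
$H_1(\tilde W;\Q)$. So they bound compact rational $2$-chains $X$ and $Y$.

By Fact \ref{ore} and duality, $H_*(M;\K)=0$ and $H_*(W;\K)$ is concentrated
in degree two. Since $\chi(W)=b$, the module $H:=H_2(W,M;\Q\Gamma)$ has rank
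$b$. Intersection with the $e_i$ gives a map $H\to(\Q\Gamma)^b$, which is
already onto on the span of the $e_i$. Its kernel is therefore torsion. After
adding a combination of the $e_i$ to $Y$, we may assume that $[Y]\in H$ is
torsion.

Now consider the locally finite $2$-cycles
\[
Z_+=X\cup\big(\tilde x\times[0,\infty)\big),\qquad
Z_-=X\cup\big(\tilde x\times(-\infty,0]\big),
\]
pushed into the interior of $\tilde W$. For $v\in H$ put
\[
f_\pm(v):=\sum_{\gamma\in\Gamma}(\gamma Z_\pm\cdot v)\,\gamma .
\]
Grade $\Gamma$ by its map to $H_1(W;\Z)=\Z$. The sum has finitely many terms
in each degree, and its degrees are bounded on one side. Such series form a
torsion-free $\Q\Gamma$-module, as one sees from the extreme terms, since
$\Q\Gamma$ is a domain. The maps $f_\pm$ are $\Q\Gamma$-linear, so
$f_\pm([Y])=0$. In particular $Z_+\cdot Y=Z_-\cdot Y=0$.

The difference $Z_+-Z_-$ is the cylinder $\tilde x\times\R$, pushed into a
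collar of the boundary. Its intersection number with $Y$ is
$\pm\,\tilde x\cdot\tilde y$. \qed

\subsection{Passing to the Limit}

A sequence of normal subgroups $N_j\subset G$ {\it converges} to $N$ if for
each finite $B\subset G$ we have $N_j\cap B=N\cap B$ for large $j$. Every
sequence has a convergent subsequence.

A {\it compression body} $C$ on $F$ arises from $F\times I$ by attaching
$2$-handles along disjoint simple curves in $F\times\{0\}$ and filling all
resulting spheres with balls. Its inner boundary $\partial_-C$ is
$\partial C\setminus(F\times\{1\})$. Each component of $\partial_-C$ is
$\pi_1$-injective in $C$. We call $C$ {\it trivial} if it is a product. It is a
handlebody if $\partial_-C=\emptyset$.

\begin{fact}\label{maskit}
\begin{enumerate}
\item (Maskit \cite{Ma}.) If a regular cover of $F$ is planar, then its group
is the normal closure of powers of finitely many disjoint simple closed curves.
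\item (A consequence of Dehn's lemma, see \cite{Bo,CaG}.) A diffeomorphism of
$F$ which preserves $\ker(\pi_1F\to\pi_1C)$ extends over $C$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{lim}
Suppose that a weak $n$-solution $W_n$ is given for every $n$. Then there are
integers $n_j>k_j\geq3$ and a compression body $C$ over which $h$ extends,
such that $N_{k_j}(W_{n_j})$ converges to $N:=\ker(\pi_1F\to\pi_1C)$.
\end{proposition}

We call $C$ a {\it limit compression body} of the sequence $(W_n)$.

\medskip
\pf Let $B_1\subset B_2\subset\cdots$ be finite sets which exhaust $G$, and put
$n_j=|B_j|+4$. The $|B_j|+2$ sets $N_k(W_{n_j})\cap B_j$ with $3\le k\le n_j$
decrease, so two consecutive ones coincide. Let their indices be $k_j$ and
$k_j+1$. After passing to a subsequence, the groups
\[
N_j:=N_{k_j}(W_{n_j})\qquad\text{and}\qquad N_j':=N_{k_j+1}(W_{n_j})
\]
converge to one and the same normal subgroup $N$ of $G$. It lies in $\pi_1F$.
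Since all $G/N_j$ are torsion-free, so is $G/N$.

Let $F_N\to F$ be the cover belonging to $N$. Take two closed curves in $F_N$
whose projections $x,y$ are transverse. Their intersection number is
\[
\sum_{p\in x\cap y,\ g_p\in N}\varepsilon_p ,
\]
where $\varepsilon_p=\pm1$ and $g_p\in\pi_1F$ are the sign and the group
element of the intersection point $p$. For large $j$ we have $x,y\in N_j'$, and
$g_p\in N$ holds exactly when $g_p\in N_j$. By Lemma \ref{iso} the sum vanishes.
So the intersection form of $F_N$ is zero, which means that $F_N$ is planar.

By Fact \ref{maskit}(i), $N$ is normally generated in $\pi_1F$ by powers of
disjoint simple curves $u_1,\dots,u_s$. As $G/N$ is torsion-free, the $u_i$
themselves lie in $N$. They define $C$. Since $N$ is normal in $G$, it is
preserved by $h$, and Fact \ref{maskit}(ii) applies. \qed

\section{The Limit of the Signature Obstructions}\label{rho}

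\subsection{Review on $\rho$-Invariants}

Let $Y$ be a closed connected oriented Riemannian $3$-manifold and let
$N\subset\pi_1Y$ be normal. Let $D$ be the odd signature operator on the
corresponding cover and $\tr_N$ the von Neumann trace. One defines
\begin{equation}\label{eta}
\eta_N:=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\tr_N\big(De^{-tD^2}\big)\,dt,
\qquad \rho(Y,N):=\eta_N-\eta(Y).
\end{equation}
We abbreviate $\rho(Y):=\rho(Y,\{1\})$. For disconnected $Y$ we add over the
components.

\begin{fact}\label{rhofacts}
\begin{enumerate}
\item \cite{ChG} The number $\rho(Y,N)$ does not depend on the metric. There is
a constant $c(Y)$ with $|\rho(Y,N)|\le c(Y)$ for all $N$.
\item \cite{Ra} Let $Z$ be a compact connected oriented $4$-manifold. Give each
boundary component $Y$ the subgroup $N=\ker(\pi_1Y\to\pi_1Z)$. Then the sum of
the $\rho(Y,N)$ is, up to sign, the difference between the $L^2$-signature of
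the universal cover of $Z$ and the signature of $Z$.
\item \cite[Theorem 4.2]{COT1} If $W$ is an $n$-solution for the zero surgery
$Y$ on a knot and $1\le k\le n$, then $\rho(Y,\ker(\pi_1Y\to\Gamma_k(W)))=0$.
\end{enumerate}
\end{fact}

\begin{remark}\label{hyp}
If $Y$ is hyperbolic, then $\rho(Y)=-\eta(Y)$ for the hyperbolic metric.
Indeed, each point of $\mathbb H^3$ is fixed by an orientation reversing
isometry, so the pointwise trace of $De^{-tD^2}$ on $\mathbb H^3$ vanishes.
\end{remark}

\begin{lemma}\label{approx}
If $N_j\subset\pi_1Y$ converges to $N$ and all $\pi_1Y/N_j$ are amenable, then
$\rho(Y,N_j)$ converges to $\rho(Y,N)$.
\end{lemma}

The proof is given in Appendix \ref{app}.

\subsection{The Invariant of the Inner Boundary}

\begin{theorem}\label{structure}
Let $K\in\F_\infty$ and let $C$ be a limit compression body of a sequence of
$n$-solutions. Let $M_-$ be the mapping torus of the extension of $h$,
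restricted to $\partial_-C$. Then $\rho(M_-)=0$.
\end{theorem}

\pf By Fact \ref{rhofacts}(iii) and Lemma \ref{approx} we have $\rho(M,N)=0$,
where $N$ is as in Proposition \ref{lim}.

Let $Z$ be the mapping torus of the extension of $h$ over $C$. Then
$\pi_1Z=G/N$ and $\partial Z=M\sqcup-M_-$. Each component of $M_-$ is
$\pi_1$-injective in $Z$. By Fact \ref{rhofacts}(ii) it remains to see that
both signatures of $Z$ vanish.

The $L^2$-signature vanishes because the universal cover of a mapping torus has
vanishing $L^2$-Betti numbers \cite[Theorem 1.39]{Lu}. Since
$\Delta_K(1)\neq0$, the map $h-1$ is invertible on $H_1(F;\Q)$, hence on its
quotient $H_1(C;\Q)$. By the Wang sequence $H_2(Z;\Q)$ comes from a single
fiber $C$. Distinct fibers are disjoint, so the intersection form of $Z$ is
zero. \qed

\begin{corollary}
If $K\in\F_\infty$ and $h$ extends over no nontrivial compression body, then
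$\rho(M_K)=0$. \qed
\end{corollary}

\subsection{Appendix}\label{app}

For descending towers of covers, results of this kind are due to Cheeger and
Gromov \cite{ChG} and to L\"uck and Schick \cite{LS}. We follow their method and
check that the subgroups need not be nested.

\medskip
\noindent{\bf Proof of \ref{approx}:} We split the integral \eqref{eta} at a
time $T>1$.

\smallskip
\noindent{\bf Bounded times.} Let $K_t(x,y)$ be the kernel of $De^{-tD^2}$ on
the universal cover. For $\gamma\in\pi_1Y$ let $k_t(\gamma)$ be the integral of
$\tr K_t(x,\gamma x)$ over a fundamental domain. For every normal subgroup $P$,
\[
\tr_P\big(De^{-tD^2}\big)=\sum_{\gamma\in P}k_t(\gamma).
\]
For $t\le T$ and $d(x,y)$ bounded away from zero, the kernel satisfies a
Gaussian estimate $|K_t(x,y)|\le ae^{-d(x,y)^2/a}$ with $a$ independent of $t$
\cite{CGT}. The group $\pi_1Y$ has at most exponential growth. Hence
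\[
\sum_{\gamma\neq1}\ \sup_{0<t\le T}|k_t(\gamma)|<\infty .
\]
The term $\gamma=1$ is the same for all $P$. So
$\tr_{N_j}(De^{-tD^2})-\tr_N(De^{-tD^2})$ tends to zero uniformly on $(0,T]$.
The same estimate for the heat kernel gives $\tr_P(e^{-D^2})\le a_0$ with $a_0$
independent of $P$.

\smallskip
\noindent{\bf Large times.} Let $m_P(\varepsilon)$ be the trace of the spectral
projection of $D$ for $0<|\lambda|\le\varepsilon$. We have
\[
\frac1{\sqrt\pi}\int_T^\infty t^{-1/2}|\lambda|e^{-t\lambda^2}dt\le e^{-T\lambda^2},
\]
and $\lambda=0$ contributes nothing. So the part $t\geq T$ of $\eta_P$ is bounded
in absolute value by $m_P(\varepsilon)+a_0e^{-(T-1)\varepsilon^2}$. Clearly
$m_N(\varepsilon)\to0$ for $\varepsilon\to0$. It suffices to prove that
$m_{N_j}(\varepsilon)\to0$ uniformly in $j$.

Fix a smooth triangulation of $Y$. On each regular cover the Sobolev de Rham
complex is chain homotopy equivalent to the simplicial $\ell^2$-cochain complex.
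The maps and homotopies can be taken from the \v Cech--de Rham construction.
They are then built from a partition of unity and local Poincar\'e operators
lifted from $Y$, so their norms are bounded independently of the cover. A chain
homotopy equivalence changes the spectral density functions near zero by at most
a dilation, whose constants depend only on these norms \cite{GS}. Hence there is
an $a_1$, independent of $P$, with
\[
m_P(\varepsilon)\le a_1\,s_P(a_1\varepsilon)\qquad\text{for }\varepsilon<1/a_1 .
\]
Here $s_P(\varepsilon)$ is the trace of the spectral projection of $|\delta|$ for
$(0,\varepsilon]$, and $\delta$ is the total simplicial coboundary.

The operator $\delta$ is a matrix over the integral group ring, of a fixed size
$r$ and of norm at most a fixed $a_2\geq1$. Over an amenable group such a matrix
has Fuglede--Kadison determinant at least $1$ \cite[Theorem 13.3]{Lu}. This gives
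\[
s_{N_j}(\varepsilon)\,|\log\varepsilon|\le r\log a_2\qquad\text{for }\varepsilon<1,
\]
which is the required uniform bound. \qed

\section{Knots with Generic Alexander Polynomial}\label{generic}

\subsection{The Possible Limits}

We normalize $\Delta_K$ to be the characteristic polynomial of $h$ on $H_1(F)$.
For a polynomial $f$ let $f^*(t)=t^{\deg f}f(t^{-1})$. Since $\Delta_K(1)=\pm1$,
none of $t-1$, $t+1$, $t^2+1$ divides $\Delta_K$.

\begin{definition}\label{defgen}
We call $\Delta_K$ {\it generic} if $\Delta_K=\pm ff^*$ with $f\in\Z[t]$
irreducible, where $f$ is not a polynomial in $t^2$ and $\Delta_K$ is not a
polynomial in $t^q$ for any $q\geq3$. We allow $f^*=\pm f$.
\end{definition}

\begin{remark}\label{two}
An algebraically slice fibered knot of genus two has generic Alexander polynomial.
Indeed, $\Delta_K=\pm ff^*$ with $f$ monic and quadratic and $f(0)=\pm1$. If $f$
were reducible or a polynomial in $t^2$, it would contain one of the three
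excluded factors. The only monic symmetric quartic which is a polynomial in $t^q$
with $q\geq3$ is $t^4+1$, and its value at $1$ is $2$.
\end{remark}

\begin{proposition}\label{dich}
If $\Delta_K$ is generic, then every limit compression body of a sequence of weak
solutions is trivial or a handlebody.
\end{proposition}

\pf Homology is taken with rational coefficients. The kernel $A$ of
$H_1(F)\to H_1(C)$ is isotropic and $h$-invariant. Since $f$ and $f^*$ are
irreducible of degree $g$, its dimension is $0$ or $g$. We have
$H_1(\partial_-C)\cong A^\perp/A$. So if $\dim A=g$, then $\partial_-C$ is empty.

Suppose now that $A=0$ and that $C$ is nontrivial. Then all curves $u_i$ separate
$F$, the surface $\partial_-C$ has at least two components $F_\nu$, and
\[
H_1(F)\cong H_1(C)=\bigoplus_\nu H_1(F_\nu).
\]
The map $h$ permutes the summands. An orbit of length $q$ contributes to $\Delta_K$
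a nonconstant factor which is a polynomial in $t^q$. Up to sign this factor is $f$,
$f^*$ or $\Delta_K$. In each case $\Delta_K$ is a polynomial in $t^q$. Hence
$q\le2$, and $h^2$ preserves every $F_\nu$.

Choose $W=W_{n_j}$ with $j$ so large that all $u_i$ lie in $N_{k_j}(W)\subset N_3(W)$.
Put $\pi=\pi_1W$. Let $\hat W$ be the infinite cyclic cover, with deck transformation
$t$, and put $V=H_1(\hat W)$. The finitely generated $\Z[t^{\pm1}]$-module
$H_1(\hat W;\Z)$ has zero coinvariants. It is therefore annihilated by an integral
Laurent polynomial $a$ with $a(1)=1$, and $a(-1)$ is odd. So $V$ is finite dimensional
and $t$ has no eigenvalue $\pm1$ on it. Let
\[
\Phi:H_2(\hat W)\longrightarrow{\textstyle\bigwedge^2}V
\]
be the map induced by $\pi_1\hat W\to V$. It is $t$-equivariant.

\smallskip
\noindent{\bf The map $t^2-1$ is injective on $\im\Phi$.}
Let $W'$ be the double cover of $W$. Then $b_1(W')=1$, and $H_1(W')$ comes from the
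boundary. Thus $b_3(W')=0$ and $b_2(W')=\chi(W')=2b$. The $2b$ classes $e_i,te_i$
have a nonsingular intersection matrix in $W'$, so they span $H_2(W')$. By the Wang
sequence $H_2(\hat W)/(t^2-1)$ injects into $H_2(W')$. Hence $t^2-1$ is surjective on
the quotient of $H_2(\hat W)$ by the submodule which the $e_i$ generate.

The $e_i$ come from the cover with fundamental group $\pi_r^{(2)}$, and this group maps
to zero in $V$. So $\Phi(e_i)=0$. It follows that $t^2-1$ is surjective on the finite
dimensional space $\im\Phi$, and therefore injective.

\smallskip
\noindent{\bf The kernel $L_\nu$ of $H_1(F_\nu)\to V$ is Lagrangian.}
The surface $F_\nu$ is a subsurface of $F$ with disks attached along some of the $u_i$.
Since $u_i\in\pi_r^{(3)}$, each $u_i$ bounds a rational $2$-chain in the cover with
fundamental group $\pi_r^{(2)}$. Using these chains in place of the disks we obtain a
class $\xi\in H_2(\hat W)$. That cover maps null-homotopically to the classifying space of $V$, so
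\[
\Phi(\xi)=\sum_l a_l\wedge b_l ,
\]
where $a_l,b_l\in V$ are the images of a symplectic basis of $H_1(F_\nu)$. This bivector
is fixed by $t^2$, because $h^2$ preserves $F_\nu$ and its orientation. Hence it is zero.

This says that the image of $V^*\to H^1(F_\nu)$ is isotropic, so its annihilator
$L_\nu$ is coisotropic. By Lemma \ref{iso} with $k=1$ it is also isotropic.

\smallskip
\noindent{\bf Conclusion.}
If $F_\nu$ lies in an orbit of length $q$, then $L_\nu$ is $h^q$-invariant. So the orbit
contributes a factor $\pm u(t^q)u^*(t^q)$ with $u$ nonconstant. As $\Delta_K$ has only two
irreducible factors, there is only one orbit. It has at least two members, so $q=2$ and $f$
is a polynomial in $t^2$. This is a contradiction. \qed

\subsection{The Main Result}

Suppose that $M$ bounds a homology circle whose fundamental group is normally generated by
the meridian. Attaching a $2$-handle along the meridian gives a contractible manifold with
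boundary $S^3$, in which $K$ bounds the cocore. By \cite{Fr}, $K$ is then topologically slice.
As in \cite{CaG}, this applies to the mapping torus of an extension of $h$ over a handlebody.

\begin{theorem}\label{main}
Let $K$ be a fibered knot which has genus two or a generic Alexander polynomial, and suppose
$\rho(M_K)\neq0$. Then the following are equivalent:
\begin{enumerate}
\item $K\in\F_\infty$;
\item $h$ extends over a handlebody;
\item $K$ is topologically slice.
\end{enumerate}
\end{theorem}

\pf We have just recalled (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is in \cite{COT1}.
Assume (i). Then $K$ is algebraically slice, so $\Delta_K$ is generic in both cases by
Remark \ref{two}. Let $C$ be a limit compression body of a sequence of $n$-solutions. If $C$
were trivial, Theorem \ref{structure} would give $\rho(M_K)=0$. By Proposition \ref{dich},
$C$ is a handlebody. \qed

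\medskip
Let $c$ be a simple closed curve on the fiber surface of $K$ which is unknotted in $S^3$ and has
surface framing zero. Then $1/k$-surgery on $c$ turns $K$ into a fibered knot $K_k\subset S^3$ of
the same genus. These are the {\it Stallings twists} of $K$ along $c$.

\begin{corollary}\label{twist}
Suppose that $M_K\setminus c$ is hyperbolic. Then for all sufficiently large $|k|$ the following
holds. If $K_k$ has genus two or a generic Alexander polynomial, then $K_k\in\F_\infty$ if and
only if $K_k$ is topologically slice.
\end{corollary}

\pf The zero surgery $M_k$ on $K_k$ is the $(1,k)$-filling of $M_K\setminus c$. It is hyperbolic
for large $|k|$. Let $u,v$ be the logarithmic holonomies of the meridian and the longitude of $c$.
Then $u+kv=2\pi i$ and $v=\tau u+O(u^3)$ with $\tau\notin\R$ \cite{NZ}. So $u=O(1/k)$, and the core
geodesic has complex length $\pm v=\pm2\pi i/k+O(k^{-2})$.

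By the formula of Neumann--Zagier and Yoshida \cite{NZ,Yo}, the Chern--Simons invariant satisfies
\[
\operatorname{cs}(M_k)\equiv\text{const}-\frac{\theta_k}{4\pi}+O(|u|^2)\pmod{\tfrac12},
\]
where $\theta_k$ is the torsion of the core. Moreover $3\eta\equiv2\operatorname{cs}\pmod 1$
\cite{APS}. Hence
\[
3\eta(M_k)\equiv\text{const}\pm\frac1k+O(k^{-2})\pmod1 .
\]
This is nonzero for large $|k|$. Now apply Remark \ref{hyp} and Theorem \ref{main}. \qed

\section{Satellites}\label{satellites}

\subsection{Which Satellites Lie in $\F_\infty$}

Let $c_1,\dots,c_r$ be an unlink in $S^3$ which is disjoint from $K$ and whose components have
linking number zero with $K$. Let $J_1,\dots,J_r$ be knots with Arf invariant zero. Replace a
tubular neighborhood of $c_i$ by the exterior of $J_i$, exchanging meridians and longitudes. This
gives the satellite $K'=K(c,J)$, whose zero surgery we call $M'$. Let $\rho_0(J_i)$ be the average
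of the Levine--Tristram signatures of $J_i$.

\begin{fact}[{\cite[Propositions 3.1 and 3.2]{COT2}}]\label{infect}
\begin{enumerate}
\item If $W$ is an $n$-solution for $M$ and all $c_i$ lie in $\pi_1(W)^{(n)}$, then $K'\in\F_n$.
\item Abelianizing the groups of the $J_i$ gives a surjection $\pi_1M'\to G$. Let $N\subset G$ be
normal with $G/N$ PTFA, and let $N'$ be its preimage. Then
\[
\rho(M',N')-\rho(M,N)=\pm\sum_{c_i\notin N}\rho_0(J_i).
\]
\end{enumerate}
\end{fact}

As in \cite{CT}, we take signatures which exceed the constant of Fact \ref{rhofacts}(i).

\begin{theorem}\label{sat}
Let $K$ be a fibered knot with generic Alexander polynomial. Suppose that $\rho_0(J_i)>c(M)$ for all
$i$ and that some $c_i$ is nontrivial in $G$. Then $K(c,J)\in\F_\infty$ if and only if $h$ extends over
a handlebody in whose mapping torus all $c_i$ are null-homotopic.
\end{theorem}

\pf Such a mapping torus is a homology circle, hence an $n$-solution for all $n$. So the condition is
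sufficient by Fact \ref{infect}(i).

Conversely, let $W$ be an $n$-solution for $M'$ and put $\pi=\pi_1W$. Let $\mu_i\in\pi$ be the meridian of
$J_i$, which is a longitude of $c_i$. We show by induction that $\mu_i\in\pi_r^{(k)}$ for $k\le n$. This is
clear for $k=1$. If it holds for some $k<n$, then the group of $J_i$ maps into the abelian subgroup
$\pi_r^{(k)}/\pi_r^{(k+1)}$ of $\Gamma_{k+1}(W)$. So $\pi_1M'\to\Gamma_{k+1}(W)$ factors through $G$. By
Facts \ref{rhofacts}(i), \ref{rhofacts}(iii) and \ref{infect}(ii),
\[
\sum_{\mu_i\notin\pi_r^{(k+1)}}\rho_0(J_i)\le c(M).
\]
Hence the sum is empty.

The zero surgery on $J_i$ bounds a $4$-manifold $V_i$ whose fundamental group is infinite cyclic and
generated by the meridian \cite{COT2}. Its intersection form is nonsingular. Glue $V_i$ to $M\times I$ by
identifying the surgery solid torus with a neighborhood of $c_i\times\{1\}$. The result is a cobordism $E$
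from $M$ to $M'$. Put $W_n=E\cup_{M'}W$, suitably oriented. By Mayer--Vietoris, $H_1(M;\Z)\cong H_1(W_n;\Z)$ and
\[
H_2(W_n;\Q)=H_2(W;\Q)\oplus\bigoplus_iH_2(V_i;\Q).
\]
The group $\pi_1V_i$ is generated by $\mu_i$, so it maps trivially to $\Gamma_n(W_n)$. Therefore $V_i$ lifts to
the $\Gamma_n(W_n)$-cover. Bases of the $H_2(V_i;\Q)$, together with the classes coming from $W$, show that
$W_n$ is a weak $n$-solution for $M$. Moreover $c_i\in N_n(W_n)$.

Let $C$ be a limit compression body of $(W_n)$. All $c_i$ lie in $\ker(\pi_1F\to\pi_1C)$, so $C$ is nontrivial.
By Proposition \ref{dich} it is a handlebody. \qed

\begin{corollary}
In the situation of Theorem \ref{sat}, suppose that each $c_i$ is a simple closed curve on a fiber surface of $K$.
Then $K(c,J)\in\F_\infty$ if and only if $K(c,J)$ is topologically slice.
\end{corollary}

\pf Suppose $K(c,J)\in\F_\infty$, and let $Z$ be the mapping torus given by Theorem \ref{sat}. By Dehn's lemma the
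$c_i$ bound disjoint disks $D_i$ in the handlebody fibers of $Z$. These disks induce the zero framing, since $Z$ lies
in a homotopy ball with boundary $S^3$.

We now use the simplest case of a construction of \cite{CFT}. Remove the neighborhoods $D_i\times D^2$ from $Z$. The
union of $D_i\times S^1$ with the exterior of $J_i$ is a $3$-sphere, which we fill with a $4$-ball. The new manifold has
boundary $M'$. It is homotopy equivalent to $Z$, because both arise by attaching balls along the same solid tori. So it
is a homology circle whose group is normally generated by the meridian. \qed

\subsection{An Example}

Let $K$ be the connected sum of two figure eight knots. It is fibered and slice, and $\Delta_K=(t^2-3t+1)^2$ is generic.
Let $x_1,\dots,x_4$ generate $\pi_1F$, and let $w\neq1$ be a word in the $n$-th derived subgroup of the free group of rank
two. Represent the six elements $w(x_i,x_j)$, $i<j$, by an unlink $c$. This is possible because crossing changes among the
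curves do not alter their homotopy classes. Choose companions $J$ as in Theorem \ref{sat}.

By Fact \ref{infect}(i) we have $K(c,J)\in\F_n$. In the group of any handlebody with boundary $F$, two of the $x_i$ fail to
commute. They freely generate a free group, so one of the six curves survives. Hence $K(c,J)\notin\F_\infty$. This recovers
the theorem of \cite{CT} that the filtration does not become stationary. It also shows that $\F_\infty$ cannot be replaced by
any $\F_n$ in Theorem \ref{sat}.

\begin{remark}
Even for generic Alexander polynomials two cases remain open. The first is that of fibered knots with $\rho(M_K)=0$, which
includes the amphichiral ones. The second is that of satellites whose axes are null-homotopic in the mapping torus of a
handlebody but bound no embedded disks there. These satellites lie in $\F_\infty$. The natural attempt to slice them requires
disk embedding over a group containing a free group of rank two, and according to the preprint \cite{OA} disk embedding fails
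for such groups in general. They are therefore natural candidates for nontrivial elements of $\F_\infty$.
\end{remark}

\end{document}
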